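\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Mat{{\rm Mat}}
\def\Tr{{\rm Tr}\,}
\def\tr{{\rm tr}}
\def\id{{\rm id}}
\def\rcp{{\rm rcp}}
\def\rank{{\rm rank}\,}
\def\htop{{\rm ht}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{verif}{\noindent{\it Proof.}}
{\hfill\rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{\bf Topological entropy of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that the formula
$\htop(\alpha\otimes\beta)=\htop(\alpha)+\htop(\beta)$ for the
Voiculescu--Brown entropy is false, already for AF-algebras whose
irreducible representations have dimension at most two. We find the
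formula which replaces it when one of the algebras is subhomogeneous. For
arbitrary unital exact algebras we prove that
$\htop(\alpha\otimes\beta)\ge h_\phi(\alpha)+\htop(\beta)$ for every
$\alpha$-invariant state $\phi$, so additivity does hold whenever $\alpha$
satisfies the variational principle.
\end{abstract}

\section{Introduction}

Topological entropy of automorphisms was defined by Voiculescu~\cite{V} for
nuclear C$^*$-algebras and by Brown~\cite{B} for exact ones. Since these
papers it has been known that
$$
\max\{\htop(\alpha),\htop(\beta)\}\le\htop(\alpha\otimes\beta)
\le\htop(\alpha)+\htop(\beta).
$$
For homeomorphisms of compact spaces the second inequality is an equality.
Whether the same is true in general has, to our knowledge, remained open.
The corresponding formula for CNT-entropy is false~\cite{NST}, but Neshveyev
and St{\o}rmer~\cite{NS1} proved it when one von Neumann algebra is of
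type~I and the other is injective.

We shall answer the question for topological entropy in the negative. Given
finite positive values of $\htop(\alpha)$ and $\htop(\beta)$, every number
which is larger than their maximum and not larger than their sum can occur
as $\htop(\alpha\otimes\beta)$, and the algebras can be taken subhomogeneous
and AF. We also identify the cause. If one algebra is subhomogeneous, the
ranks which define the entropy multiply, up to factors of arbitrarily small
exponential growth. So additivity can only fail because the two growth rates
come close to their upper limits at different times. Finally, with no
restriction on the type of the algebras, we show that additivity holds as
soon as one of the automorphisms satisfies the variational principle.

The idea behind the result on ranks is taken from~\cite{NS1}, where it is
implemented by conditional expectations of finite index, following
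Golodets and Neshveyev~\cite{GN}. In an algebra of type~I with matrices of
bounded size all the entropy is carried by the center, since the matrix part
contributes a bounded term, which disappears when one divides by the time.
For approximations in norm the center of the algebra itself is too small,
and we use instead the center of a representation in which the approximating
map is dilated.

We write $\htop(\alpha)$ for the topological entropy and $h_\phi(\alpha)$
for the entropy of Connes, Narnhofer and Thirring~\cite{CNT}; a general
reference is~\cite{NS3}. All C$^*$-algebras on which automorphisms act are
unital and exact, tensor products are minimal, and ``ucp'' means unital
completely positive.

\section{Main results}

We begin with an estimate for ranks which involves no automorphisms. Let us
first recall the definitions.

If $D=\oplus_i\Mat_{d_i}(\C)$, we let $D$ act on $\oplus_i\C^{d_i}$, denote
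by $\Tr$ the trace of this representation, and put $\rank D=\Tr1$. For a
finite subset $\Omega$ of $A\subset B(H)$ and $\delta>0$, let
$\rcp(\Omega,\delta)$ be the least rank of a finite-dimensional
C$^*$-algebra $D$ for which there are ucp maps $\Phi\colon A\to D$ and
$\Psi\colon D\to B(H)$ with $\|\Psi\Phi(a)-a\|\le\delta$ for $a\in\Omega$.
This number does not depend on the faithful representation of
$A$~\cite{B}. For an automorphism $\alpha$ put
$$
r_n(\alpha;\Omega,\delta)=
\rcp\Bigl(\bigcup_{j=0}^{n-1}\alpha^j(\Omega),\delta\Bigr),\qquad
\htop(\alpha)=\sup_{\Omega,\delta}\limsup_{n\to\infty}
\frac1n\log r_n(\alpha;\Omega,\delta).
$$
In the supremum it suffices to take $\Omega$ from any set with dense linear
span, for example from the unitary group. Replacing $\limsup$ by $\liminf$
we get a number $\htop_-(\alpha)\le\htop(\alpha)$. An algebra is called
$k$-subhomogeneous if its irreducible representations have dimension at most
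$k$. We put $H(t)=-t\log t-(1-t)\log(1-t)$, and recall that for $t\le1/2$ a
set with $\ell$ elements has at most $e^{\ell H(t)}$ subsets of cardinality
$\le t\ell$.

We shall use the following standard fact. Let $\Psi=V^*\sigma(\cdot)V$ be a
ucp map in Stinespring form, $y$ a contraction and $u$ a unitary with
$\|\Psi(y)-u\|\le\delta$. Then
$(\sigma(y)V-Vu)^*(\sigma(y)V-Vu)\le2-2\,{\rm Re}\,(u^*\Psi(y))$, so
\begin{equation}\label{e1}
\|\sigma(y)V-Vu\|\le\sqrt{2\delta},
\end{equation}
and the same holds with $y^*,u^*$ in place of $y,u$.

Our first lemma says that an approximation can be cut down to projections
whose images are merely bounded below. The cut-off is the one familiar from
the construction of quasicentral approximate units.

\begin{lemma}\label{1}
Let $W$ be a finite set of unitaries in $B\subset B(H)$, and $D$ a
finite-dimensional C$^*$-algebra. Let $\Phi\colon B\to D$ and
$\Psi_1,\ldots,\Psi_m\colon D\to B(H)$ be ucp maps with
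$\|\Psi_i\Phi(w)-w\|\le\delta$ for all $w\in W$ and all $i$. Suppose
$q_1,\ldots,q_m\in D$ are projections such that
$\frac1m\sum_i\Psi_i(q_i)\ge\kappa1$, $\kappa>0$. Then for every $L\in\N$
$$
\rcp\Bigl(W,\,4\kappa^{-3/2}\bigl(\sqrt\delta+L^{-1}\bigr)\Bigr)
\le(2|W|+1)^L\sum_{i=1}^m\Tr q_i.
$$
\end{lemma}

\begin{verif}
Fix $i$. Put $p_0=q_i$, and let $p_{l+1}\in D$ be the projection onto the
span of the ranges of $p_l$, $\Phi(w)p_l$ and $\Phi(w)^*p_l$, $w\in W$. Then
$s_i=p_L$ satisfies $\Tr s_i\le(2|W|+1)^L\Tr q_i$. Let $e_0=p_0$,
$e_l=p_l-p_{l-1}$ for $1\le l\le L$, $e_{L+1}=1-p_L$, and
$$
f_i=\sum_{l=0}^{L}\Bigl(1-\frac lL\Bigr)e_l.
$$
Then $q_i\le f_i^2\le s_i$. If $y=\Phi(w)$, $w\in W$, then $e_lye_{l'}=0$
for $|l-l'|\ge2$. Hence
$$
[f_i,y]=\frac1L\sum_{l=0}^{L-1}(e_lye_{l+1}-e_{l+1}ye_l),
$$
so $\|[f_i,y]\|\le2/L$. Together with (\ref{e1}) this shows that
$\Psi_i(f_iyf_i)$ is within $\theta=2(\sqrt\delta+L^{-1})$ of both
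$\Psi_i(f_i^2)w$ and $w\Psi_i(f_i^2)$.

Put $T=\frac1m\sum_i\Psi_i(f_i^2)$, so that $\kappa1\le T\le1$, and
$Z=\frac1m\sum_i\Psi_i(f_iyf_i)$. Then $\|Z-Tw\|\le\theta$ and
$\|[T,w]\|\le2\theta$. Since
$$
[T^{1/2},w]=\int_0^\infty e^{-tT^{1/2}}[T,w]e^{-tT^{1/2}}dt,
$$
we have $\|[T^{1/2},w]\|\le\theta\kappa^{-1/2}$. Therefore
$\|Z-T^{1/2}wT^{1/2}\|\le2\theta\kappa^{-1/2}$, and
$$
\|T^{-1/2}ZT^{-1/2}-w\|\le2\theta\kappa^{-3/2}.
$$
Thus the ucp maps $b\mapsto(s_i\Phi(b)s_i)_i$ and
$$
(z_i)_i\mapsto T^{-1/2}\Bigl(\frac1m\sum_i\Psi_i(f_iz_if_i)\Bigr)T^{-1/2}
$$
give the required approximation through $\oplus_is_iDs_i$.
\end{verif}

The next lemma is a version of an inequality of Connes
\cite[Section 1.2]{C}. By $\|\cdot\|_2$ we denote the Hilbert--Schmidt norm.

\begin{lemma}\label{2}
Let $K\colon H\to H'$ be an operator between finite-dimensional Hilbert
spaces, with polar decomposition $K=v|K|$, and put
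$v_t=v\chi_{(t,\infty)}(K^*K)$ for $t>0$. Then
$\int_0^\infty v_t^*v_t\,dt=K^*K$, and for any unitaries $u$ on $H$ and
$u'$ on $H'$
$$
\int_0^\infty\|u'v_t-v_tu\|_2^2\,dt\le2\|u'K-Ku\|_2\|K\|_2.
$$
\end{lemma}

\begin{verif}
The first statement is clear. On $H\oplus H'$ consider
$\tilde K=\left(\begin{smallmatrix}0&K^*\\K&0\end{smallmatrix}\right)$ and
$\tilde u=u\oplus u'$. Let $g_t(\lambda)$ be the sign of $\lambda$ if
$\lambda^2>t$, and $0$ otherwise. Then
$g_t(\tilde K)=\left(\begin{smallmatrix}0&v_t^*\\v_t&0\end{smallmatrix}\right)$,
and
$$
\int_0^\infty|g_t(\lambda)-g_t(\mu)|^2dt\le|\lambda-\mu|(|\lambda|+|\mu|)
$$
for real $\lambda,\mu$. Writing $\tilde u$ in an eigenbasis of $\tilde K$
and using the Cauchy--Schwarz inequality we get
$$
\int_0^\infty\|[g_t(\tilde K),\tilde u]\|_2^2\,dt
\le2\|[\tilde K,\tilde u]\|_2\|\tilde K\|_2.
$$
The three norms here are $\sqrt2$ times the corresponding norms in the
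statement.
\end{verif}

We can now prove that ranks are almost supermultiplicative. The constant
$C_1$ in the proof plays the part of the index in
\cite[Proposition 1]{NS1}. What matters is that it does not depend on the
number of unitaries.

\begin{proposition}\label{3}
Given $k\in\N$ and $\delta_0,\eps\in(0,1)$, there exist $\delta>0$, $C>0$
and $L\in\N$ with the following property. If $A$ is $k$-subhomogeneous, $B$
is exact, and $U\subset A$, $W\subset B$ are nonempty finite sets of
unitaries, then
$$
\rcp(U,\delta_0)\,\rcp(W,\delta_0)\le
Ce^{\eps|U|}(2|W|+1)^L\,\rcp\bigl((U\otimes1)\cup(1\otimes W),\delta\bigr).
$$
\end{proposition}

\begin{verif}
Put $\eta=\delta_0/10$ and $\kappa=\eta/2k$. By a {\em piece} of an
irreducible representation $\pi$ of $A$ we mean a map
$V^*\pi(\cdot)V\colon A\to\Mat_r(\C)$, where $V\colon\C^r\to H_\pi$ is an
isometry. Pieces will only be compared if they have the same size $r$. By
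compactness there is $C_1=C_1(k,\eta)$ such that
\begin{itemize}
\item every $\pi$ has a set ${\cal N}(\pi)$ of at most $C_1$ pieces such
that each piece of $\pi$ is within $\eta$ in norm of one of them;
\item for $r\le k$ the unit ball of $\Mat_r(\C)$ has a $3\eta$-net with at
most $C_1$ elements.
\end{itemize}
Choose $\rho\in(0,1/2)$ with $H(\rho)+\rho\log C_1\le\eps$. Then choose
$\delta$ and $L$ such that
\begin{equation}\label{e2}
\delta_1:=2k\delta^{1/4}\le\eta^2\rho/2,\qquad
4(\kappa/2)^{-3/2}(\sqrt\delta+L^{-1})\le\delta_0.
\end{equation}

Let $U=\{u_1,\ldots,u_\ell\}$. Represent $A$ on the direct sum $H_A$ of its
irreducible representations, and $B$ faithfully on $H_B$. Let
$\Phi\colon A\otimes B\to D$ and $\Psi\colon D\to B(H_A\otimes H_B)$ realize
$R=\rcp((U\otimes1)\cup(1\otimes W),\delta)$. Completely positive maps
$A\to\Mat_d(\C)$ correspond to positive functionals on $\Mat_d(A)$, and
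these are weak$^*$ limits of finite sums of pure ones. After normalizing we
therefore find a ucp map $\Phi_A\colon A\to D$ such that
$\|\Phi_A(u_j)-\Phi(u_j\otimes1)\|\le\delta$ for all $j$, of the form
$$
\Phi_A(a)=\sum_yX_y^*\pi_y(a)X_y.
$$
Here the sum is finite, the $\pi_y$ are irreducible, and each $X_y$ is
supported on one block of $D$. Put $P_y=X_y^*X_y\in D$. Then $\sum_yP_y=1$.

Say that $y$ {\em sees} a piece $\sigma$, of any irreducible representation,
if $\pi_y$ has a piece $\sigma'$ such that
$\|\sigma'(u_j)-\sigma(u_j)\|\le2\eta$ for all but at most $\rho\ell$
indices $j$. Put
$$
t=\frac{2kC_1e^{\eps\ell}R}{\rcp(U,\delta_0)}.
$$
Call $\sigma$ {\em heavy} if the sum of $\Tr P_y$ over the $y$ which see
$\sigma$ is larger than $t$, and {\em light} otherwise.

We first show that there are few heavy pieces. Let ${\cal H}$ be a family of
heavy pieces such that $\max_j\|\sigma(u_j)-\tau(u_j)\|>6\eta$ for any two
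distinct members $\sigma,\tau$ of the same size. Fix $y$. If $y$ sees
$\sigma\in{\cal H}$, there are $\sigma'\in{\cal N}(\pi_y)$ and a set $J$ of
at most $\rho\ell$ indices such that
$\|\sigma(u_j)-\sigma'(u_j)\|\le3\eta$ for $j\notin J$. For $j\in J$ choose
a point of the $3\eta$-net within $3\eta$ of $\sigma(u_j)$. These data
determine $\sigma\in{\cal H}$. Hence $y$ sees at most
$C_1e^{\ell H(\rho)}C_1^{\rho\ell}\le C_1e^{\eps\ell}$ members of
${\cal H}$. Summing over $y$ with weights $\Tr P_y$ we get
$|{\cal H}|\,t\le C_1e^{\eps\ell}R$, that is,
$$
k|{\cal H}|\le\frac12\rcp(U,\delta_0).
$$
From now on let ${\cal H}$ be a maximal such family, and let
$\Phi_1\colon A\to D_1$ be the direct sum of its members. Since
$\rank D_1<\rcp(U,\delta_0)$, there is an irreducible representation $\pi$
for which no ucp map $\Psi_1\colon D_1\to B(H_\pi)$ satisfies
\begin{equation}\label{e3}
\|\Psi_1\Phi_1(u_j)-\pi(u_j)\|\le\delta_0,\qquad j=1,\ldots,\ell.
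\end{equation}
(If ${\cal H}$ is empty, take any $\pi$.)

Let $\Psi_\pi\colon D\to B(H_\pi)\otimes B(H_B)$ be the compression of
$\Psi$, and put $\Psi_B=(\tr\otimes\id)\Psi_\pi$, where $\tr$ is the
normalized trace. Then $\|\Psi_B\Phi(1\otimes w)-w\|\le\delta$ for $w\in W$.
Let $P$ be the sum of the $P_y$ over those $y$ which see at least one light
member of ${\cal N}(\pi)$. Then $0\le P\le1$ and $\Tr P\le C_1t$. We claim
that
\begin{equation}\label{e4}
\Psi_B(P)\ge\kappa1.
\end{equation}

Let $\omega$ be a state on $B(H_B)$, and write the ucp map
$\Theta=(\id\otimes\omega)\Psi_\pi\colon D\to B(H_\pi)$ as a finite sum
$\Theta(z)=\sum_lY_l^*zY_l$. Put $K_{yl}=X_yY_l$. Then
$\sum_lK_{yl}^*K_{yl}=\Theta(P_y)$. Since
$\|\Theta\Phi_A(u_j)-\pi(u_j)\|\le2\delta$, we have
$$
\sum_{y,l}\|\pi_y(u_j)K_{yl}-K_{yl}\pi(u_j)\|_2^2
=2\,{\rm Re}\,\Tr\bigl(1-\pi(u_j)^*\Theta\Phi_A(u_j)\bigr)\le4k\delta.
$$
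Apply Lemma~\ref{2} to each $K_{yl}$. As the partial isometries in that
lemma form a step function, we obtain finitely many labels $y_i$, weights
$m_i>0$ and nonzero partial isometries $v_i\colon H_\pi\to H_{\pi_{y_i}}$
such that, with $e_i=v_i^*v_i$,
$$
\sum_{i:\,y_i=y}m_ie_i=\Theta(P_y),\qquad
\sum_im_i\|\pi_{y_i}(u_j)v_i-v_i\pi(u_j)\|_2^2\le4k\sqrt\delta.
$$
In particular $\sum_im_ie_i=1$, so $1\le\sum_im_i\le k$. Let
$\Delta_{ij}=\|\pi_{y_i}(u_j)v_i-v_i\pi(u_j)\|$. By the Cauchy--Schwarz
inequality
\begin{equation}\label{e5}
\sum_im_i\Delta_{ij}\le\delta_1\quad\hbox{for each }j.
\end{equation}
Choose an isometry $V_i\colon\C^{r_i}\to H_\pi$ with $V_iV_i^*=e_i$, put
$\sigma_i=V_i^*\pi(\cdot)V_i$, and choose $\hat\sigma_i\in{\cal N}(\pi)$
within $\eta$ of $\sigma_i$. Call the index $i$ heavy or light according as
$\hat\sigma_i$ is heavy or light.

The light indices have total weight larger than $\eta$. Indeed, suppose not.
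Then there are heavy indices, so ${\cal H}\ne\emptyset$. We have
$\|e_i\pi(u_j)(1-e_i)\|\le\Delta_{ij}$, so by (\ref{e5})
$$
\Bigl\|\pi(u_j)-\sum_im_iV_i\sigma_i(u_j)V_i^*\Bigr\|\le\delta_1.
$$
For heavy $i$ the maximality of ${\cal H}$ gives $\tau_i\in{\cal H}$ which
is within $7\eta$ of $\sigma_i$ on $U$. Let $\chi$ be any state on $D_1$,
and define a ucp map by
$$
\Psi_1(z)=\sum_{i\ {\rm heavy}}m_iV_iz_{\tau_i}V_i^*
+\chi(z)\sum_{i\ {\rm light}}m_ie_i.
$$
Then $\|\Psi_1\Phi_1(u_j)-\pi(u_j)\|\le\delta_1+7\eta+2\eta\le\delta_0$. So
(\ref{e3}) holds, contrary to the choice of $\pi$.

On the other hand, by (\ref{e5}) and (\ref{e2}) the indices $i$ for which
$\Delta_{ij}>\eta$ for more than $\rho\ell$ values of $j$ have total weight
at most $\delta_1/(\eta\rho)\le\eta/2$. For any other $i$ the label $y_i$
sees $\hat\sigma_i$, because the piece
$(v_iV_i)^*\pi_{y_i}(\cdot)v_iV_i$ differs from $\sigma_i$ at $u_j$ by at
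most $\Delta_{ij}$. Hence the indices $i$ for which $y_i$ contributes to $P$
have total weight at least $\eta/2$. It follows that
$\Tr\Theta(P)\ge\eta/2$, so
$\omega(\Psi_B(P))=\tr(\Theta(P))\ge\kappa$. As $P$ does not depend on
$\omega$, this proves (\ref{e4}).

Finally, let $q=\chi_{[\kappa/2,1]}(P)$. Then $P\le q+\kappa/2$, so
$\Psi_B(q)\ge\kappa/2$, and $\Tr q\le2C_1t/\kappa$. By Lemma~\ref{1} with
$m=1$ and (\ref{e2}),
$$
\rcp(W,\delta_0)\le(2|W|+1)^L\,2C_1t/\kappa.
$$
In view of the definition of $t$ this is the assertion, with
$C=4kC_1^2/\kappa$.
\end{verif}

\begin{theorem}\label{4}
Let $\alpha$ be an automorphism of a subhomogeneous C$^*$-algebra $A$, and
$\beta$ an automorphism of an exact C$^*$-algebra $B$. Then
$$
\htop(\alpha\otimes\beta)=\sup_{\Omega,\Omega',\delta}\limsup_{n\to\infty}
\frac1n\bigl(\log r_n(\alpha;\Omega,\delta)
+\log r_n(\beta;\Omega',\delta)\bigr),
$$
where $\Omega\subset A$ and $\Omega'\subset B$ are finite and $\delta>0$.
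\end{theorem}

\begin{verif}
We may restrict ourselves to sets of unitaries. Taking tensor products of
approximating maps we get
$$
r_n(\alpha\otimes\beta;\Omega\otimes\Omega',2\delta)\le
r_n(\alpha;\Omega,\delta)\,r_n(\beta;\Omega',\delta),
$$
which gives ``$\le$''. Conversely, apply Proposition~\ref{3} to
$U=\cup_{j<n}\alpha^j(\Omega)$ and $W=\cup_{j<n}\beta^j(\Omega')$. The
factor $C(2|W|+1)^L$ grows polynomially in $n$, so
$$
\limsup_{n\to\infty}\frac1n\bigl(\log r_n(\alpha;\Omega,\delta_0)
+\log r_n(\beta;\Omega',\delta_0)\bigr)
\le\htop(\alpha\otimes\beta)+\eps|\Omega|.
$$
Here $\eps>0$ is arbitrary.
\end{verif}

\begin{corollary}\label{5}
Under the same assumptions $\htop(\alpha\otimes\alpha)=2\,\htop(\alpha)$ and
$$
\htop(\alpha\otimes\beta)\ge
\max\{\htop_-(\alpha)+\htop(\beta),\ \htop(\alpha)+\htop_-(\beta)\}.
$$
In particular, $\htop(\alpha\otimes\beta)=\htop(\alpha)+\htop(\beta)$ if
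$\htop_-=\htop$ for one of the two automorphisms.
\end{corollary}

To compute examples we need a lower bound of a well-known kind, compare
\cite[Section 4]{V}.

\begin{lemma}\label{6}
Let $z_1,\ldots,z_\ell\in A$ be commuting self-adjoint unitaries whose joint
spectrum is all of $\{\pm1\}^\ell$, and let $\delta\le1/2$. Then
$$
\log\rcp(\{z_1,\ldots,z_\ell\},\delta)\ge\ell(\log2-H(\delta))-\log2.
$$
\end{lemma}

\begin{verif}
Let $(\Phi,\Psi,D)$ be an approximation. For $x\in\{\pm1\}^\ell$ let $e_x$
be the joint spectral projection and $\xi_x$ a unit vector in its range.
Under the probability distribution
$x'\mapsto(\Psi\Phi(e_{x'})\xi_x,\xi_x)$ each coordinate of $x'$ differs
from that of $x$ with probability at most $\delta/2$. So the Hamming ball of
radius $\delta\ell$ around $x$ has probability at least $1/2$. The
probability of $x'$ is at most $\Tr\Phi(e_{x'})$. Summing over $x$ we get
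$2^{\ell-1}\le e^{\ell H(\delta)}\rank D$.
\end{verif}

In the following theorem the two systems grow fast on alternating intervals
of time. This device is known from the study of entropy on non-compact
spaces and of sequence entropy, see~\cite{H}. It cannot work for
homeomorphisms of compact spaces. The point is that $2\times2$ matrices
already make room for it.

\begin{theorem}\label{7}
(i) There are automorphisms $\alpha$ and $\beta$ of $2$-subhomogeneous
AF-algebras such that
$$
\htop(\alpha)=\htop(\beta)=2\log2,\qquad\htop(\alpha\otimes\beta)=3\log2.
$$

(ii) If $0<a,b<\infty$ and $\max\{a,b\}<c\le a+b$, there are automorphisms
$\alpha$ and $\beta$ of subhomogeneous AF-algebras with $\htop(\alpha)=a$,
$\htop(\beta)=b$ and $\htop(\alpha\otimes\beta)=c$.
\end{theorem}

\begin{verif}
Fix $k\ge2$ and $S\subset\{0,1,2,\ldots\}$. Let $T$ be the shift
$(Tx)_i=x_{i+1}$ on $X=\{0,1\}^\Z$, and
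$$
Y=\{y=(x^1,\ldots,x^k)\in X^k\mid x^s_i=0\hbox{ for all }s
\hbox{ and all }i\notin S\}.
$$
In the algebra $\ell^\infty(\Z,C(Y,\Mat_k(\C)))\oplus C(X)$ consider the
ideal $I=c_0(\Z,C(Y,\Mat_k(\C)))$. For $g\in C(X)$ let $\tilde g$ be the
element whose second component is $g$ and whose first component is
$$
(p,y)\mapsto{\rm diag}\,(g(T^px^1),\ldots,g(T^px^k)),\qquad p\in\Z.
$$
Then $A_S=I+\{\tilde g\mid g\in C(X)\}$ is a unital $k$-subhomogeneous
C$^*$-algebra. It has an automorphism $\alpha_S$ given by
$\alpha_S(F)(p,y)=F(p+1,y)$ for $F\in I$ and
$\alpha_S(\tilde g)=\widetilde{g\circ T}$. Put
$$
d_n(S)=\frac1n|S\cap[0,n)|,\qquad
\lambda_n(S)=\max\{1,kd_n(S)\}\log2.
$$
We shall see that $\lambda_n(S)$ is the growth rate of the ranks at time
$n$.

For $M,n\ge0$ let $E_{M,n}$ be the linear span of the following elements:
the $\tilde g$ such that $g$ depends only on the coordinates in $[-M,M+n]$,
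and the $F\in I$ which vanish unless $-M-n\le p\le M$ and depend only on
the coordinates of $y$ in $[0,2M+n]$. For these values of $p$ the functions
$\tilde g(p,\cdot)$ also depend only on the coordinates in $[0,2M+n]$, since
the negative coordinates vanish on $Y$. Hence $E_{M,n}$ is a
finite-dimensional C$^*$-algebra, and
$$
\rank E_{M,n}\le2^{2M+n+1}+(2M+n+1)\,k\,2^{k|S\cap[0,2M+n]|}.
$$
The algebras $E_{M,0}$ increase and have dense union, so $A_S$ is AF.
Moreover, $\alpha_S^j(E_{M,0})\subset E_{M,n}$ for $0\le j<n$. It follows
that for all $\Omega$ and $\delta$
\begin{equation}\label{e6}
\frac1n\log r_n(\alpha_S;\Omega,\delta)\le\lambda_n(S)+o(1).
\end{equation}

For the opposite estimate let $z=\tilde g_0$, where $g_0(x)=(-1)^{x_0}$. Let
$w\in1+I$ be the unitary which is a cyclic permutation matrix for $p=0$ and
equals $1$ for $p\ne0$. The $n$ symmetries $\alpha_S^j(z)$, $0\le j<n$,
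commute and have full joint spectrum, as is seen in the component $C(X)$.
The same is true of the $knd_n(S)$ symmetries
$$
w^{-s}\alpha_S^j(z)w^s,\qquad0\le s<k,\quad j\in S\cap[0,n).
$$
Indeed, they are diagonal, and their first diagonal entries at $(0,y)$ are
the independent signs $(-1)^{x^s_j}$, $1\le s\le k$, in some order. By
(\ref{e1}), a ucp map which moves $w$ and the $\alpha_S^j(z)$ by at most
$\delta$ moves each of these words by at most $\delta'=2k\sqrt{2\delta}$.
So for small $\delta$ Lemma~\ref{6} gives
\begin{equation}\label{e7}
\frac1n\log r_n(\alpha_S;\{z,w\},\delta)\ge
\lambda_n(S)-kH(\delta')-\frac{\log2}n.
\end{equation}
From (\ref{e6}), (\ref{e7}) and Theorem~\ref{4} we conclude that for any $S$
and $S'$
\begin{equation}\label{e8}
\htop(\alpha_S)=\limsup_n\lambda_n(S),\qquad
\htop(\alpha_S\otimes\alpha_{S'})=
\limsup_n\bigl(\lambda_n(S)+\lambda_n(S')\bigr).
\end{equation}

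For (i) take $k=2$, let $S$ be the union of the intervals $[m!,(m+1)!)$ with
$m\ge2$ even, and let $S'$ be its complement. Both sets have upper density
$1$, and $d_n(S)+d_n(S')=1$. The maximum of
$\max\{1,2d\}+\max\{1,2-2d\}$ on $[0,1]$ is $3$, and it is attained at
$d=1$. So (i) follows from (\ref{e8}).

For (ii) suppose first that $c-\max\{a,b\}\ge\log2$. Choose $k\ge2$ with
$k\log2\ge\max\{a,b\}$, and define $s_m,s'_m\in[0,1]$ by
$$
(k\log2)(s_m,s'_m)=
\begin{cases}(a,c-a),&m\hbox{ even},\\(c-b,b),&m\hbox{ odd}.\end{cases}
$$
For $m\ge1$ and $m!\le i<(m+1)!$ let $i\in S$ if and only if
$\lfloor(i+1)s_m\rfloor>\lfloor is_m\rfloor$, and define $S'$ in the same
way using $s'_m$. Then the points $(k\log2)(d_n(S),d_n(S'))$ approach the
segment joining $(a,c-a)$ and $(c-b,b)$, and both endpoints are limit
points. On this segment both coordinates are at least $\log2$, their sum is
$c$, and their maxima are $a$ and $b$. By (\ref{e8}) the automorphisms
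$\alpha_S$ and $\alpha_{S'}$ are as required.

In general choose $N\in\N$ with $N(c-\max\{a,b\})\ge\log2$, and let
$(A_0,\alpha_0)$ and $(B_0,\beta_0)$ realize the triple $(Na,Nb,Nc)$. On the
direct sum of $N$ copies of $A_0$ put
$$
\alpha(a_1,\ldots,a_N)=(\alpha_0(a_N),a_1,\ldots,a_{N-1}),
$$
and define $\beta$ similarly. The $N$th powers of $\alpha$, $\beta$ and
$\alpha\otimes\beta$ are finite direct sums of copies of $\alpha_0$,
$\beta_0$ and $\alpha_0\otimes\beta_0$. Since
$\htop(\gamma^N)=N\htop(\gamma)$, and the entropy of a finite direct sum is
the maximum of the entropies~\cite{B}, the result follows.
\end{verif}

Note that the diagonal elements of $A_S$ form an invariant abelian
subalgebra, and the conditional expectation $E$ onto it commutes with
$\alpha_S$ and satisfies $E(x)\ge x/k$ for $x\ge0$. The spectrum of this
subalgebra consists of $X$ and wandering points, so the entropy of the
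restriction is $\log2$, while $\htop(\alpha_S)$ can be $k\log2$. Thus
\cite[Proposition 1]{NS1} has no literal analogue for topological entropy.
\medskip

We now drop subhomogeneity. For $B=\C$ the following result is the
inequality $h_\phi(\alpha)\le\htop(\alpha)$ of Voiculescu~\cite{V} and
Dykema~\cite{D}. The use of the Golden--Thompson inequality in the proof is
modelled on the covering argument of Ahlswede and Winter~\cite{AW}.

\begin{theorem}\label{8}
Let $\alpha$ and $\beta$ be automorphisms of exact C$^*$-algebras $A$ and
$B$, and let $\phi$ be an $\alpha$-invariant state on $A$. Then
$$
\htop(\alpha\otimes\beta)\ge h_\phi(\alpha)+\htop(\beta).
$$
\end{theorem}

\begin{verif}
We first fix some notation. Let $x$ be a random variable with a finite
distribution $(p_x)$, and let $\psi=(\psi_x)$ be a family of states on a
finite-dimensional algebra. For a function $\zeta$ of $x$ put
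$$
H(\zeta|\psi)=H(\zeta)-S\Bigl(\sum_xp_x\psi_x\Bigr)
+\sum_i{\rm Prob}(\zeta=i)\,S(\psi_{\zeta=i}),
$$
where $H(\zeta)$ is the Shannon entropy, $S$ is the von Neumann entropy, and
$\psi_{\zeta=i}$ is the conditional average of the $\psi_x$. This is the
conditional entropy of a classical variable given a quantum system. It does
not decrease when the $\psi_x$ are composed with a ucp map, and by strong
subadditivity it is subadditive in $\zeta$.

Let $\gamma\colon C\to A$ be a ucp map with $C$ finite-dimensional. By
definition~\cite{CNT},
$H_\phi(\gamma,\alpha\gamma,\ldots,\alpha^{n-1}\gamma)$ is the supremum of
\begin{equation}\label{e9}
H(x)-\sum_{j=0}^{n-1}H\bigl(x_j\,\big|\,(\phi_x\alpha^j\gamma)_x\bigr)
\end{equation}
over finite convex decompositions $\phi=\sum_xp_x\phi_x$ indexed by
$n$-tuples $x=(x_0,\ldots,x_{n-1})$. These suprema form a subadditive
sequence. If $h$ is its growth rate, the $n$th term is therefore at least
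$nh$. The entropy $h_\phi(\alpha)$ is the supremum of $h$ over all $\gamma$.

We may assume that $\htop(\alpha\otimes\beta)<\infty$. Fix $\gamma$, a
finite set $W$ of unitaries in $B$, and $\delta_0,\eps\in(0,1)$. Fix also a
basis of $C$. Choose $\delta$ and $L$ such that
$$
4(\eps/8)^{-3/2}(\sqrt{2\delta}+L^{-1})\le\delta_0,
$$
and such that any two states on $C$ which differ by at most $\delta$ on the
basis have entropies within $\eps/2$ of each other. Let $\Omega$ consist of
$1\otimes W$ and the elements $\gamma(c)\otimes1$, with $c$ in the basis.
Let $A$ act in its universal representation on $H_A$, let $B\subset B(H_B)$,
and let $(\Phi,\Psi,D)$ realize
$R_n=r_n(\alpha\otimes\beta;\Omega,\delta)$. Choose a decomposition of
$\phi$ for which (\ref{e9}) is at least $nh-1$.

Each $\phi_x$ is given by a unit vector $\xi_x\in H_A$. Let
$\Psi_x\colon D\to B(H_B)$ be the compression of $\Psi$ to
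$\xi_x\otimes H_B$, and put $\Phi_B(b)=\Phi(1\otimes b)$ and
$W_n=\cup_{j<n}\beta^j(W)$. Then
$\|\Psi_x\Phi_B(w)-w\|\le\delta$ for $w\in W_n$ and all $x$.

Let $\omega$ be a state on $B(H_B)$, and put $\psi_x=\omega\Psi_x$. The
states $\psi_x\Phi(\alpha^j\gamma(\cdot)\otimes1)$ and
$\phi_x\alpha^j\gamma$ differ by at most $\delta$ on the basis, and so do
their conditional averages. Hence
$$
H(x|\psi)\le\sum_jH(x_j|\psi)\le
\sum_jH\bigl(x_j\,\big|\,(\phi_x\alpha^j\gamma)_x\bigr)+n\eps
\le H(x)-nh+1+n\eps.
$$
Since a state on $D$ has entropy at most $\log R_n$, it follows that for
some $x$
$$
S(\psi_x)\le c_n-1,\qquad\hbox{where }c_n=\log R_n-n(h-\eps)+2.
$$
In particular $c_n\ge1$. Let $q\in D$ be the spectral projection of the
density of $\psi_x$ for the interval $[e^{-(1+\eps)c_n},1]$. By Markov's
inequality $\psi_x(1-q)\le1/(1+\eps)$. Thus for every $\omega$ we have found
$x$ and a projection $q$ such that
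\begin{equation}\label{e10}
\Tr q\le e^{(1+\eps)c_n},\qquad\omega(\Psi_x(q))\ge\eps/2.
\end{equation}

It remains to combine a small number of these projections. Extend $\Phi_B$
to a ucp map $\bar\Phi\colon B(H_B)\to D$. We define positive contractions
$t_1,t_2,\ldots\in D$ inductively. Let $\nu_i$ be the state on $D$ with
density proportional to $\exp(-\sum_{l<i}t_l)$. Choose $x(i)$ and $q_i$
satisfying (\ref{e10}) for $\omega=\nu_i\bar\Phi$, and put
$t_i=\bar\Phi\Psi_{x(i)}(q_i)$. Then $\nu_i(t_i)\ge\eps/2$. Since
$e^{-t}\le1-t/2$ on $[0,1]$, the Golden--Thompson inequality
$\Tr e^{a+b}\le\Tr e^ae^b$ gives
$$
\Tr\exp\Bigl(-\sum_{l\le i}t_l\Bigr)\le
\Bigl(1-\frac\eps4\Bigr)\Tr\exp\Bigl(-\sum_{l<i}t_l\Bigr).
$$
Hence $\sum_{i\le m}t_i\ge m\eps/4-\log R_n$. Taking
$m=\lfloor8\eps^{-1}\log R_n\rfloor+1$ we get
$\frac1m\sum_{i\le m}t_i\ge\eps/8$.

Put $\Psi'_i=\Psi_{x(1)}\bar\Phi\Psi_{x(i)}$. Then
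$\|\Psi'_i\Phi_B(w)-w\|\le2\delta$ for $w\in W_n$, and
$\frac1m\sum_i\Psi'_i(q_i)\ge\eps/8$. By Lemma~\ref{1},
$$
r_n(\beta;W,\delta_0)\le(2n|W|+1)^L\,m\,e^{(1+\eps)c_n}.
$$
As $\htop(\alpha\otimes\beta)$ is finite, $m=O(n)$. Therefore
$$
\limsup_{n\to\infty}\frac1n\log r_n(\beta;W,\delta_0)\le
(1+\eps)\bigl(\htop(\alpha\otimes\beta)-h+\eps\bigr).
$$
Now let $\eps\to0$, and take the supremum over $W$, $\delta_0$ and $\gamma$.
\end{verif}

\begin{corollary}\label{9}
Suppose $\htop(\alpha)=\sup_\phi h_\phi(\alpha)$, the supremum being taken
over the $\alpha$-invariant states. Then
$\htop(\alpha\otimes\beta)=\htop(\alpha)+\htop(\beta)$ for every
automorphism $\beta$ of an exact C$^*$-algebra.
\end{corollary}

The assumption holds when $A$ is separable and abelian, by~\cite{V} and the
classical variational principle. By~\cite{NS2} it also holds for separable
systems which are asymptotically abelian with locality, for instance for the
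shift on a quantum spin chain. We do not know whether the formula in
Theorem~\ref{4}, or its consequence
$\htop(\alpha\otimes\alpha)=2\,\htop(\alpha)$, remains true when neither
algebra is subhomogeneous.

\end{document}
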